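\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dfn}{\overset{\Delta}{=}}

\begin{document}
\title{The Zero--Error Sum Capacity of the\\ Binary Multiplying Channel Without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present two results on zero--error coding for two--way channels with
non--adaptive encoders. The first is that the codebook sizes of every uniquely
decodable code pair of length $n$ for the binary multiplying channel satisfy
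$M_1M_2\le(9/4)^n$. This matches the rate of Tolhuizen's construction (2000), and so
the zero--error sum capacity is $\log(9/4)$. Equivalently, the growth constant of
cancellative pairs of set families, a problem raised by Holzman and K\"orner
(1995), is $9/4$. The second result is the exact zero--error sum capacity of a
two--parameter family that includes multiplication over any finite field and the
noiseless half--duplex channel. The same values hold for every maximal error
probability below one. In the converse proofs, both codebooks are expurgated
simultaneously, and the surviving codewords are counted by weighted enumerators.
\end{abstract}

\section{Introduction}

The two--way channel, introduced by Shannon \cite{Shannon}, is the oldest model of
multi--user information theory, and its best known example is Blackwell's binary
multiplying channel (BMC). Each of two terminals sends a bit, and both observe the
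product. A terminal therefore hears its partner exactly when it sends a one. If
the encoders do not use past outputs and the average error probability is required
to vanish, then the capacity region is known \cite{Shannon}, and the sum capacity is
about $1.2339$ bits.

Much less is known when every pair of messages must be decoded correctly. With a
single user, expurgation turns a small average error into a small maximal error.
With two separate encoders, one cannot remove a bad message pair without removing
an entire message, and capacity may be lost \cite{Dueck}. For a deterministic
channel, the question becomes a zero--error problem. Such problems are hard even in
the smallest cases; see \cite{GS} for two--way channels, and \cite{Zhang}, \cite{Yu}
for recent bounds on the binary adder channel.

Zero--error codes for the BMC are known in extremal set theory as {\it cancellative
pairs}. Let $M_1$ and $M_2$ be the sizes of the two codebooks. When the codebooks
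are identical, Frankl and F\"uredi \cite{FF} showed that their size is at most
$(3/2+o(1))^n$, and Tolhuizen \cite{Tol} attained this bound with expurgated cosets
of linear codes. Thus, $M_1M_2\ge(9/4-o(1))^n$ is achievable. The question is
whether two different codebooks can do exponentially better. Holzman and K\"orner
\cite{HK}, who raised the problem for pairs, proved an upper bound of $2.3264^n$.
Janzer \cite{Janzer} reduced the base to $2.2682$, and a refinement by Nair and
Yazdanpanah \cite{NY} gives about $2.266$. To the best of our knowledge, the gap to
$2.25$ has remained open.

Our main objective is to close this gap. We prove that $M_1M_2\le(9/4)^n$ at every
blocklength. The approach loosely resembles the work of Averbuch, Weinberger and
Merhav \cite{AWM} on the asymmetric broadcast channel. They expurgate a two--user
code in stages, in a way that harms neither user, and they control the remaining
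code through enumerators and exponentially weighted sums over its codewords. There,
this serves to prove that good codes exist. We apply simultaneous expurgation and
weighted enumerators to an arbitrary given code, in order to prove a converse. No
theorem of \cite{AWM} is needed.

The proof has two ingredients. The first is a Kraft--type inequality for the product
of the two enumerators, with a free parameter in every coordinate. It rests on the
entropy bound used in \cite{HK} and \cite{Janzer}, and its form recalls Tuza's
inequality for set pairs \cite{Tuza}. The second ingredient removes the weights one
coordinate at a time, by comparing them with the expurgation of both codebooks in
that coordinate. Restriction to sub--codes appears in \cite{FF}, \cite{HK} and
\cite{Janzer}, and the reduction to a scalar inequality is in the spirit of the four
functions theorem \cite{AD}. What is new is the family of coordinate--dependent
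weights and its combination with expurgation, which loses nothing on the
exponential scale.

We then turn to larger alphabets, where $m$ input symbols let a terminal hear its
partner and $k$ symbols do not. The method yields the exact sum capacity for all
$m$ and $k$. Two identical codebooks attain it when $k\le m$, and an asymmetric
construction attains it when $k>m$.

Section 2 fixes the notation and collects three elementary facts. Section 3
describes the channels, the codes and the enumerators. The results are stated and
discussed in Section 4, and they are proved in Sections 5, 6 and 7.

\section{Notation Conventions and Preliminaries}

\subsection{Notation Conventions}

We use capital letters for random variables, lower case letters for their values,
calligraphic letters for sets, and bold face for vectors of length $n$. Logarithms
are natural, unless a value is quoted in bits. Entropy is denoted by $H(\cdot)$, the
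binary entropy function by $h(\cdot)$, and the indicator of an event by
$\calI\{\cdot\}$. We write $\mathbb{Z}_d$ for the integers modulo $d$.

\subsection{Preliminaries}

$\bullet$ For a random variable $X$ on a finite set, and any positive probability
distribution $Q$ on that set,
\begin{equation}\label{CE}
H(X)\le\mathbb{E}\log\frac{1}{Q(X)}.
\end{equation}
$\bullet$ Let $\omega(a)\ge0$ be finitely many weights with sum $N>0$. If
$\Pr\{A=a\}=\omega(a)/N$, then
\begin{equation}\label{GIBBS}
\log N=H(A)-\mathbb{E}\log\frac{1}{\omega(A)}.
\end{equation}
$\bullet$ Let $d\ge1$, and let $\Phi$ be a uniformly distributed $(\ell+2)\times n$
matrix over $\mathbb{Z}_d$. We say that $\Phi$ {\it corrects} a set $S$ of
coordinates if no nonzero vector in its kernel is supported in $S$. In that case, any
$\bx\in\mathbb{Z}_d^n$ is determined by $\Phi\bx$ and by its entries outside $S$. If
$|S|=\ell$, then
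\begin{equation}\label{RANK}
\Pr\{\Phi\mbox{ corrects }S\}\ge\frac13 .
\end{equation}
Indeed, if $\Phi$ does not correct $S$, then its kernel contains an element of prime
order $p$, with $p\mid d$, that is supported in $S$. There are fewer than $p^\ell$
vectors of order $p$ supported in $S$, and each lies in the kernel with probability
$p^{-\ell-2}$. The failure probability is thus at most $\sum_{p\ge2}p^{-2}<2/3$.

\section{Definitions and Problem Formulation}

In the BMC, terminal 1 sends $x\in\{0,1\}$, terminal 2 sends $y\in\{0,1\}$, and both
receive $z=xy$.

More generally, let $m$ and $k$ be positive integers, and let $q=m+k$. In the
{\it $(m,k)$ channel}, the common input alphabet $\calX$ is the disjoint union of a
set $\calL$ of $m$ {\it listening} symbols and a set $\calD$ of $k$ {\it deaf}
symbols. Terminal 2 receives $x$ if $y\in\calL$, and an erasure otherwise. Terminal 1
receives $y$ if $x\in\calL$, and an erasure otherwise. Since each terminal knows its
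own input, the BMC is equivalent to the $(1,1)$ channel, and multiplication over a
field with $q$ elements is equivalent to the $(q-1,1)$ channel. The $(1,k)$ channel
is the noiseless half--duplex channel, in which a terminal either stays silent and
listens, or sends one of $k$ signals.

A {\it code pair} of length $n$ consists of codewords
$\bx_a=(x_{a1},\dots,x_{an})$, $1\le a\le M_1$, and $\by_b=(y_{b1},\dots,y_{bn})$,
$1\le b\le M_2$, in $\calX^n$. The encoders are deterministic and do not use the
channel outputs. The pair has {\it list sizes} $(L_1,L_2)$ if for every $b$, at most
$L_1$ messages $a$ produce any given output at terminal 2, and for every $a$, at most
$L_2$ messages $b$ produce any given output at terminal 1. It is {\it uniquely
decodable} if it has list sizes $(1,1)$.

Each terminal decodes from its output and its own message, possibly by a stochastic
rule. For $0\le\epsilon<1$, let $M(n,\epsilon)$ be the largest value of $M_1M_2$ for
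which each decoder errs with probability at most $\epsilon$, for every pair $(a,b)$.
The sum capacity under maximal error $\epsilon$ is
\begin{equation}
C(\epsilon)\dfn\limsup_{n\to\infty}\frac{\log M(n,\epsilon)}{n},
\end{equation}
and $C(0)$ is the zero--error sum capacity.

Finally, a {\it weighting} assigns to every coordinate $i$ a pair $(f_i,g_i)$ of
nonnegative functions on $\calX$. The {\it weighted enumerators} of the two codebooks
are
\begin{equation}\label{ENUM}
N_1\dfn\sum_{a=1}^{M_1}\prod_{i=1}^nf_i(x_{ai}),\qquad
N_2\dfn\sum_{b=1}^{M_2}\prod_{i=1}^ng_i(y_{bi}).
\end{equation}
We call $f_i\equiv g_i\equiv1$ the {\it flat pair}. When all pairs are flat,
$N_1N_2=M_1M_2$. Giving a symbol zero weight in coordinate $i$ expurgates all the
codewords that use it there.

\section{Main Results}

We begin with the converse for the BMC, which is proved in Section 5.

\medskip\noindent
\textbf{Theorem 1.} Every code pair of length $n$ for the BMC with list sizes
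$(L_1,L_2)$ satisfies
\begin{equation}\label{THM1}
M_1M_2\le L_1L_2\left(\frac94\right)^n .
\end{equation}

\noindent\textbf{Discussion}

$\bullet$ Together with Tolhuizen's construction, which is included in Theorem 3
below, Theorem 1 shows that the zero--error sum capacity of the BMC is $\log(9/4)$,
or about $1.1699$ bits.

$\bullet$ Two families $\calF$ and $\calG$ of subsets of $\{1,\dots,n\}$ form a
cancellative pair if $F\cup G=F'\cup G$ implies $F=F'$, and $F\cup G=F\cup G'$ implies
$G=G'$, for all $F,F'\in\calF$ and $G,G'\in\calG$. Identifying a codeword with the set
of its zeros turns this condition into unique decodability. Hence
$|\calF||\calG|\le(9/4)^n$, and the base $9/4$ is the best possible.

$\bullet$ The pair is {\it recovering} if $F\setminus G=F'\setminus G'$ implies $F=F'$,
and $G\setminus F=G'\setminus F'$ implies $G=G'$. Simonyi's sandglass conjecture
\cite{AS} asserts that then $|\calF||\calG|\le2^n$. Recovering pairs are cancellative,
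so Theorem 1 bounds them by $2.25^n$. The best earlier bound known to us is
$2.2543^n$, due to Mond, Souza and Versteegen \cite{MSV}. We do not prove the
conjecture itself.

\medskip
In order to state the results for the $(m,k)$ channel, define
\begin{equation}\label{LAMBDA}
\Lambda\dfn\max\left\{\left(m+\frac kq\right)^2,\;m^2+k\right\}.
\end{equation}
The first term minus the second equals $k[k-(k-m)q]/q^2$. Hence the first term is the
larger one when $k\le m$, and the second is the larger one when $k>m$.

\medskip\noindent
\textbf{Theorem 2.} Every code pair of length $n$ for the $(m,k)$ channel with list
sizes $(L_1,L_2)$ satisfies
\begin{equation}\label{THM2}
M_1M_2\le L_1L_2\,\Lambda^n .
\end{equation}

\noindent
\textbf{Theorem 3.} For the $(m,k)$ channel, every $n\ge1$ and every
$\epsilon\in[0,1)$,
\begin{equation}\label{THM3}
\frac{\Lambda^n}{9q^4(n+1)^2}\le M(n,0)\le M(n,\epsilon)\le
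\frac{\Lambda^n}{(1-\epsilon)^2}.
\end{equation}
In particular, $C(\epsilon)=\log\Lambda$ for every $\epsilon\in[0,1)$.

\medskip\noindent\textbf{Discussion}

$\bullet$ For multiplication over a field with $q$ elements, the zero--error sum
capacity is $2\log(q-1+1/q)$.

$\bullet$ For the half--duplex channel with $k\ge2$, we have $\Lambda=q$. Either
terminal can send at rate $\log q$ while the other listens. Time division therefore
achieves the entire zero--error capacity region, which is the triangle
$R_1+R_2\le\log q$. Among the channels $(1,k)$, the BMC is the only one on which time
division can be beaten.

$\bullet$ Since (\ref{THM3}) holds at every blocklength, $\epsilon$ may depend on $n$.
At sum rate $\log\Lambda+\delta$, there is a message pair for which one of the decoders
succeeds with probability at most $e^{-n\delta/2}$.

$\bullet$ For the BMC, we determine the largest sum rate and the largest symmetric
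rate, but not the rest of the boundary of the zero--error region. Encoders that adapt
to past outputs are outside the scope of the theorems.

\section{Proof of Theorem 1}

The proof is divided into three parts. In Part 1, we bound $N_1N_2$ for weightings in
which every coordinate either tilts or expurgates both codebooks. Part 2 is an
inequality between four numbers. In Part 3, we use it to pass to the flat weighting,
at the cost of a factor of $9/4$ per coordinate.

\subsection{Part 1}

By a {\it test pair} we mean either the {\it expurgating pair}
\begin{equation}\label{EXP1}
f(0)=g(0)=0,\qquad f(1)=g(1)=1,
\end{equation}
or one of the {\it tilting pairs}
\begin{equation}\label{TILT1}
f(0)=g(0)=1,\qquad f(1)=\pi,\qquad g(1)=1-\pi,\qquad\pi\in[0,1].
\end{equation}

\noindent
\textbf{Lemma 1.} If every $(f_i,g_i)$ is a test pair, then $N_1N_2\le L_1L_2$.

\medskip\noindent
{\it Proof.} Let $\calE$ be the set of coordinates that carry the expurgating pair,
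and let $\pi_i$ be the parameter in coordinate $i\notin\calE$. By continuity, we may
assume that $0<\pi_i<1$. We may also assume that $N_1N_2>0$.

Draw two independent messages $A$ and $B$, with probabilities proportional to the
summands in (\ref{ENUM}). Let $\bX=\bx_A$, $\bY=\by_B$ and $Z_i=X_iY_i$, and put
$u_i=\Pr\{X_i=1\}$ and $v_i=\Pr\{Y_i=1\}$. For $i\in\calE$, we have $X_i=Y_i=1$ with
probability one. By (\ref{GIBBS}),
\begin{equation}\label{LOGN}
\log(N_1N_2)=H(A)+H(B)-\sum_{i\notin\calE}
\left[u_i\log\frac1{\pi_i}+v_i\log\frac1{1-\pi_i}\right].
\end{equation}
Given $B$ and $\bZ$, the message $A$ takes at most $L_1$ values. Using the independence
of $A$ and $B$, and the fact that $Y_i$ is a function of $B$, we get
\begin{align}
H(A)=H(A|B)&=H(\bZ|B)+H(A|B,\bZ)\nonumber\\
&\le\sum_{i=1}^nH(Z_i|Y_i)+\log L_1\nonumber\\
&=\sum_{i\notin\calE}v_ih(u_i)+\log L_1.\label{HA}
\end{align}
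In the same way,
\begin{equation}\label{HB}
H(B)\le\sum_{i\notin\calE}u_ih(v_i)+\log L_2 .
\end{equation}
Now, two applications of (\ref{CE}) show that for all $u,v\in[0,1]$ and
$\pi\in(0,1)$,
\begin{align}
vh(u)+uh(v)&\le v\left[u\log\frac1\pi+(1-u)\log\frac1{1-\pi}\right]
+u\left[v\log\frac1{1-\pi}+(1-v)\log\frac1\pi\right]\nonumber\\
&=u\log\frac1\pi+v\log\frac1{1-\pi},\label{CANCEL}
\end{align}
because the terms in $uv$ cancel. Substituting (\ref{HA}) and (\ref{HB}) into
(\ref{LOGN}), and using (\ref{CANCEL}) for every $i\notin\calE$, gives
$\log(N_1N_2)\le\log(L_1L_2)$. \hfill$\Box$

\subsection{Part 2}

\textbf{Lemma 2.} Let $\alpha_0,\alpha_1,\beta_0,\beta_1\ge0$ and $\Theta>0$ satisfy
\begin{align}
\alpha_1\beta_1&\le\Theta,\label{C1}\\
(\alpha_0+\pi\alpha_1)\big(\beta_0+(1-\pi)\beta_1\big)&\le\Theta
\qquad\mbox{for all }\pi\in[0,1].\label{C2}
\end{align}
Then $(\alpha_0+\alpha_1)(\beta_0+\beta_1)\le\frac94\Theta$.

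\medskip\noindent
{\it Proof.} By scaling, let $\Theta=1$. If $\alpha_1=0$ or $\beta_1=0$, the claim
follows from (\ref{C2}) with $\pi=0$ or $\pi=1$, respectively. Otherwise, multiply
$(\alpha_0,\alpha_1)$ by a positive constant and divide $(\beta_0,\beta_1)$ by the same
constant, so that $\alpha_1=\beta_1=\gamma$. By (\ref{C1}), $0<\gamma\le1$. By symmetry,
assume that $\alpha_0\ge\beta_0$.

If $\alpha_0-\beta_0\le\gamma$, choose
$\pi=(\gamma-\alpha_0+\beta_0)/(2\gamma)\in[0,\frac12]$. The two factors in (\ref{C2})
then have a common value $z$, and so $z\le1$. Hence,
\begin{equation}
(\alpha_0+\gamma)(\beta_0+\gamma)=\big(z+\gamma(1-\pi)\big)(z+\gamma\pi)
\le(2-\pi)(1+\pi)\le\frac94 .
\end{equation}
If $\alpha_0-\beta_0>\gamma$, then $\gamma<\alpha_0$, and (\ref{C2}) with $\pi=0$ gives
$(\alpha_0+\gamma)(\beta_0+\gamma)\le2\alpha_0(\beta_0+\gamma)\le2$. \hfill$\Box$

\medskip\noindent
\textbf{Remark:} If $(\alpha_0,\alpha_1)$ is proportional to $(\beta_0,\beta_1)$, then
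only $\pi=\frac12$ is needed. This is the situation for two identical codebooks.
Different codebooks may have different biases in each coordinate, and the free
parameter $\pi$ compensates for the difference.

\subsection{Part 3}

We prove the following statement by induction on $j=0,1,\dots,n$. For every weighting
with flat pairs in the coordinates $i\le j$ and test pairs in the coordinates $i>j$,
\begin{equation}\label{IND}
N_1N_2\le L_1L_2\left(\frac94\right)^j .
\end{equation}
The case $j=0$ is Lemma 1. Let $j\ge1$, and fix flat pairs in the coordinates $i<j$ and
arbitrary test pairs in the coordinates $i>j$. For $c\in\{0,1\}$, define
\begin{equation}
\alpha_c\dfn\sum_{a:\,x_{aj}=c}\;\prod_{i\ne j}f_i(x_{ai}),\qquad
\beta_c\dfn\sum_{b:\,y_{bj}=c}\;\prod_{i\ne j}g_i(y_{bi}).
\end{equation}
These four numbers do not depend on $(f_j,g_j)$, and
\begin{equation}
N_1N_2=\big[\alpha_0f_j(0)+\alpha_1f_j(1)\big]\cdot
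\big[\beta_0g_j(0)+\beta_1g_j(1)\big].
\end{equation}
By the induction hypothesis, this product is at most $\Theta=L_1L_2(9/4)^{j-1}$ whenever
$(f_j,g_j)$ is a test pair. The expurgating pair (\ref{EXP1}) yields (\ref{C1}), and the
tilting pairs (\ref{TILT1}) yield (\ref{C2}). By Lemma 2, the product is at most
$\frac94\Theta$ when $(f_j,g_j)$ is flat, which is (\ref{IND}).

For $j=n$, the left--hand side of (\ref{IND}) equals $M_1M_2$, and Theorem 1 follows.

\section{Proof of Theorem 2}

We follow the same three steps. The tilting pairs now lie on a curve that depends on
$m$ and $k$, and the scalar inequality has two extremal cases, one for each term of
(\ref{LAMBDA}).

\subsection{Part 1}

For $w\in[0,\infty]$, define
\begin{equation}
s=s(w)\dfn\frac{w}{kw+m},\qquad t=t(w)\dfn\frac1{k+mw},
\end{equation}
with $s(\infty)=1/k$ and $t(\infty)=0$. Note that $0\le s,t\le1/k$, and that replacing
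$w$ by $1/w$ interchanges $s$ and $t$. The tilting pair with parameter $w$ has $f=g=1$
on $\calD$, and $f=s$, $g=t$ on $\calL$. There are $m^2$ expurgating pairs, namely
$f(x)=\calI\{x=\xi\}$ and $g(y)=\calI\{y=\eta\}$, where $\xi,\eta\in\calL$. These are the
test pairs of the present section.

\medskip\noindent
\textbf{Lemma 3.} If every $(f_i,g_i)$ is a test pair, then $N_1N_2\le L_1L_2$.

\medskip\noindent
{\it Proof.} Let $\calE$ be the set of coordinates that carry expurgating pairs. We may
assume that $0<w_i<\infty$ for $i\notin\calE$, and that $N_1N_2>0$. Write $s_i=s(w_i)$
and $t_i=t(w_i)$. Define $A$, $B$, $\bX$ and $\bY$ as in Lemma 1, and put
$u_i=\Pr\{X_i\in\calL\}$ and $v_i=\Pr\{Y_i\in\calL\}$. For $i\in\calE$, both $X_i$ and
$Y_i$ are constant and have weight one. By (\ref{GIBBS}),
\begin{equation}\label{LOGN2}
\log(N_1N_2)=H(A)+H(B)-\sum_{i\notin\calE}
\left[u_i\log\frac1{s_i}+v_i\log\frac1{t_i}\right].
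\end{equation}
The conditional entropy of the $i$-th output of terminal 2, given $Y_i$, is $v_iH(X_i)$.
That of terminal 1, given $X_i$, is $u_iH(Y_i)$. The derivation of (\ref{HA}) and
(\ref{HB}) therefore gives
\begin{equation}\label{HAB}
H(A)+H(B)\le\log(L_1L_2)+\sum_{i\notin\calE}\big[v_iH(X_i)+u_iH(Y_i)\big].
\end{equation}
Apply (\ref{CE}) to $X_i$, with mass $t_i$ on each deaf symbol and $w_it_i$ on each
listening symbol. Apply it to $Y_i$, with mass $s_i$ on each deaf symbol and $s_i/w_i$ on
each listening symbol. Both are probability distributions, by the definitions of $s$ and
$t$. We obtain
\begin{equation}
H(X_i)\le\log\frac1{t_i}-u_i\log w_i,\qquad H(Y_i)\le\log\frac1{s_i}+v_i\log w_i .
\end{equation}
The terms in $u_iv_i$ cancel once again, and
\begin{equation}\label{CANCEL2}
v_iH(X_i)+u_iH(Y_i)\le u_i\log\frac1{s_i}+v_i\log\frac1{t_i}.
\end{equation}
The lemma follows from (\ref{LOGN2}), (\ref{HAB}) and (\ref{CANCEL2}). \hfill$\Box$

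\subsection{Part 2}

\textbf{Lemma 4.} Let $\alpha_0,\alpha_1,\beta_0,\beta_1\ge0$ and $\Theta>0$ satisfy
\begin{align}
\alpha_1\beta_1&\le m^2\Theta,\label{D1}\\
\big(\alpha_0+s(w)\alpha_1\big)\big(\beta_0+t(w)\beta_1\big)&\le\Theta
\qquad\mbox{for all }w\in[0,\infty].\label{D2}
\end{align}
Then $P\dfn(\alpha_0+\alpha_1)(\beta_0+\beta_1)\le\Lambda\Theta$.

\medskip\noindent
{\it Proof.} Let $\Theta=1$. If $\alpha_1=0$ or $\beta_1=0$, then (\ref{D2}) with $w=0$ or
$w=\infty$, respectively, gives $P\le k$. Otherwise, as in Lemma 2, we may assume that
$\alpha_1=\beta_1=\gamma\in(0,m]$ and $\alpha_0\ge\beta_0$. Since the product of two
consecutive integers is nonnegative,
\begin{equation}\label{INT}
(1+m)\left(1+m-\frac mk\right)=m^2+k-\frac{(k-m)(k-m-1)}{k}\le m^2+k.
\end{equation}
We distinguish between two cases.

{\it Case 1: $\alpha_0-\beta_0\le\gamma/k$.} The continuous function $t(w)-s(w)$ equals
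$1/k$ at $w=0$ and vanishes at $w=1$. Hence, for some $w\in[0,1]$, the two factors in
(\ref{D2}) have a common value $z$, and then $z\le1$. For this $w$,
\begin{align}
P&=\big(z+\gamma(1-s)\big)\big(z+\gamma(1-t)\big)\nonumber\\
&\le(1+m-ms)(1+m-mt)\nonumber\\
&=(1+m)^2-m(1+m)(s+t)+m^2st.\label{AFF}
\end{align}
The definitions of $s$ and $t$ imply that
\begin{equation}
k(s+t)=1+(k^2-m^2)st,\qquad st=\frac{w}{q^2w+km(1-w)^2}\le\frac1{q^2}.
\end{equation}
Thus, (\ref{AFF}) is an affine function of $st\in[0,1/q^2]$, and it is bounded by the
larger of its values at $w=0$ and $w=1$. The value at $w=0$ is the left--hand side of
(\ref{INT}). At $w=1$ we have $s=t=1/q$, and the value is $(m+k/q)^2$. Both are at most
$\Lambda$.

{\it Case 2: $\alpha_0-\beta_0>\gamma/k$.} Put $r=\beta_0+\gamma/k$. Then $r<\alpha_0$, and
(\ref{D2}) with $w=0$ reads $\alpha_0r\le1$. It follows that $\gamma/k\le r<1$, and that
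\begin{equation}
P\le\left(\frac1r+\gamma\right)\left(r+\gamma-\frac\gamma k\right).
\end{equation}
The right--hand side is convex in $r>0$, so it is enough to check the two endpoints. At
$r=\gamma/k$, it equals $k+\gamma^2\le k+m^2$. At $r=1$, it is at most the left--hand side
of (\ref{INT}). Again, $P\le\Lambda$. \hfill$\Box$

\subsection{Part 3}

We show by induction on $j$ that $N_1N_2\le L_1L_2\Lambda^j$ for every weighting with flat
pairs in the coordinates $i\le j$ and test pairs elsewhere. The case $j=0$ is Lemma 3. For
$j\ge1$, fix flat pairs in the coordinates $i<j$ and test pairs in the coordinates $i>j$,
and define
\begin{equation}
\alpha(\xi)\dfn\sum_{a:\,x_{aj}=\xi}\;\prod_{i\ne j}f_i(x_{ai}),\qquad
\beta(\eta)\dfn\sum_{b:\,y_{bj}=\eta}\;\prod_{i\ne j}g_i(y_{bi}),\qquad\xi,\eta\in\calX .
\end{equation}
Let $\alpha_0$ and $\alpha_1$ be the sums of $\alpha(\xi)$ over $\calD$ and over $\calL$,
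respectively, and define $\beta_0$ and $\beta_1$ likewise. Let
$\Theta=L_1L_2\Lambda^{j-1}$. With an expurgating pair in coordinate $j$, the induction
hypothesis gives $\alpha(\xi)\beta(\eta)\le\Theta$ for all $\xi,\eta\in\calL$. Summing these
$m^2$ inequalities yields (\ref{D1}). With a tilting pair in coordinate $j$, it gives
(\ref{D2}). Lemma 4 now bounds $N_1N_2$ by $\Lambda\Theta$ when the pair in coordinate $j$ is
flat. This completes the induction, and the case $j=n$ is Theorem 2.

\section{Proof of Theorem 3}

In Part 1, we deduce the upper bound from Theorem 2. Parts 2 and 3 give one construction
for each term of (\ref{LAMBDA}). The first is Tolhuizen's construction \cite{Tol}, written
for a general alphabet, and the second is a one--sided variant of it.

\subsection{Part 1}

Consider a code pair with maximal error at most $\epsilon$, and fix a message $b$ and an
output of terminal 2. The decoder must select every message $a$ that produces this output
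with probability at least $1-\epsilon$. There are thus at most $1/(1-\epsilon)$ such
messages. The same holds at terminal 1, and Theorem 2 gives the last inequality in
(\ref{THM3}). The middle inequality holds by definition.

\subsection{Part 2}

For $0\le\ell\le n$, let $\calT_\ell$ be the set of words in $\calX^n$ with exactly $\ell$
deaf symbols, so that $|\calT_\ell|=\binom n\ell k^\ell m^{n-\ell}$. Given an
$(\ell+2)\times n$ matrix $\Phi$ over $\mathbb{Z}_d$, call a word of $\calT_\ell$ {\it good}
if $\Phi$ corrects the set of its deaf positions. By (\ref{RANK}) and averaging, for every
$d\ge1$ there is a matrix for which at least $|\calT_\ell|/3$ words are good.

Identify $\calX$ with $\mathbb{Z}_q$, and take such a matrix with $d=q$. First, expurgate
the words that are not good. Then, keep only the words that have the most frequent syndrome
$\Phi\bx$ among the good words. At least $|\calT_\ell|/(3q^{\ell+2})$ words remain, and both
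terminals use them as their codebook. A terminal knows the syndrome of its partner's
codeword, as well as all of its entries outside the terminal's own deaf positions. Since
$\Phi$ corrects these positions, the pair is uniquely decodable. By the binomial theorem,
\begin{equation}
\sum_{\ell=0}^n|\calT_\ell|\,q^{-\ell}=\left(m+\frac kq\right)^n .
\end{equation}
Choosing $\ell$ to maximize the summand, we obtain
\begin{equation}\label{LB1}
M(n,0)\ge\frac{(m+k/q)^{2n}}{9q^4(n+1)^2}.
\end{equation}

\subsection{Part 3}

Now identify $\calL$ with $\mathbb{Z}_m$, and take a matrix as above with $d=m$. Terminal 1
uses all the good words of $\calT_\ell$. Terminal 2 uses the kernel of $\Phi$ in $\calL^n$,
which has at least $m^{n-\ell-2}$ elements. Terminal 2 always listens, and so it receives
its partner's codeword in full. Terminal 1 recovers the erased entries because its own
codeword is good. The pair is thus uniquely decodable, with
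$M_1M_2\ge|\calT_\ell|\,m^{n-\ell}/(3m^2)$. Since
$\sum_\ell|\calT_\ell|\,m^{n-\ell}=(m^2+k)^n$, the best choice of $\ell$ gives
\begin{equation}\label{LB2}
M(n,0)\ge\frac{(m^2+k)^n}{3m^2(n+1)}.
\end{equation}
The bounds (\ref{LB1}) and (\ref{LB2}) imply the first inequality in (\ref{THM3}), and
Theorem 3 is proved.

\end{document}
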